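\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RB}{\mathcal{R}_{\textup{BCC}}}
\DeclareMathOperator{\plog}{polylog}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Seedless Polar Coding for the Broadcast Channel\\ with Confidential Messages:\\ Semantic Secrecy and Finite-Length Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, in deterministic polynomial time, codes that approach any point of the capacity region of any discrete memoryless broadcast channel with confidential messages and limited encoder randomness. The users share no seed, and encoding and decoding take quasi-linear time. At length $N$, the rates are within $N^{-\rho}$ of their targets, and the maximal error probability and the semantic-security leakage are at most $2^{-N^\pi}$, whenever $\pi+2\rho<1$. In general no code can do this when $\pi+2\rho>1$. There is one exception to our range: if a common message is sent and its auxiliary random variable gives both receivers exactly the same mutual information, we require $\pi+3\rho<1$. The scheme chains polar blocks of geometrically growing lengths and replaces shared randomness by a pseudorandom dither.
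\end{abstract}

\section{Introduction}

Polar codes achieve the secrecy capacity of degraded symmetric wiretap channels~\cite{MV,SV}, and they have been extended to general wiretap channels and to the broadcast channel with confidential messages~\cite{RRS,GB,WU,CB}. Chou and Bloch~\cite{CB} achieve the whole region of Watanabe and Oohama~\cite{WO}, which refines that of Csisz\'ar and K\"orner~\cite{CK} by charging for the randomness of the encoder. Their scheme needs a secret seed shared in advance, and its secrecy is proved for uniform messages. It also chains $k$ equal blocks at a rate loss of order $1/k$. If a single block needs length $\epsilon^{-2}$ to come within $\epsilon$ of capacity, such a chain needs length $\epsilon^{-3}$.

In this paper, we remove the seed, prove secrecy for all message distributions, and bound the gap, the error probability and the leakage simultaneously. Apart from the exception stated in the abstract, length $\epsilon^{-2-\gamma}$ suffices for a gap $\epsilon$, for every fixed $\gamma>0$.

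The closest earlier results are the following. Without secrecy, Wang and Duursma~\cite{WD} obtain gap $N^{-\rho}$ and error probability $\exp(-N^\pi)$ for $\pi+2\rho<1$ on every discrete memoryless channel, but without a polynomial-time construction. Guruswami, Riazanov and Ye~\cite{GRY} give such a construction for binary symmetric-output channels and small $\pi$, and leave general channels open. Wang's dissertation~\cite{Wang} announces extensions to wiretap and broadcast channels, which its introduction defers to future research. Mahdavifar and Abbasi~\cite{MA} study the scaling of polar secrecy codes for degraded symmetric channels under weak secrecy, and note that large kernels can be used. Semantic security is achieved efficiently for symmetric degraded channels in~\cite{BT}, and by seeded modular schemes in~\cite{WB}. For efficient schemes on general channels, it is listed as an open problem in~\cite{Chou}. Table~\ref{tab} summarizes the comparison.

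\begin{table}[h]
\centering
\caption{Related polar coding schemes}\label{tab}
\begin{tabular}{|c|c|c|c|c|}\hline
 & Channels & Secrecy & Gap $N^{-\rho}$, error $2^{-N^\pi}$ & Comment\\\hline
\cite{CB} & any broadcast & strong & gap not quantified & secret seed\\\hline
\cite{MA} & degraded symmetric & weak & fixed error probability & no common message\\\hline
\cite{GRY} & binary symmetric-output & none & $\rho$ near $1/2$, small $\pi$ & polynomial-time construction\\\hline
\cite{WD} & any point-to-point & none & $\pi+2\rho<1$ & existence\\\hline
Theorem~\ref{main} & any broadcast & semantic & $\pi+2\rho<1$ (ties: $\pi+3\rho<1$) & polynomial-time construction, no seed\\\hline
\end{tabular}
\end{table}

Our contributions are as follows.
\begin{itemize}
\item We achieve the region of~\cite{WO} with semantic secrecy, maximal error probability, and no shared randomness. The number of random bits used by the encoder is bounded in the worst case.
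\item We show that chaining need not worsen the scaling exponent. A strict inequality between two mutual informations lets the block lengths grow geometrically, so only a very short first block has to be initialized.
\item We show that a generator for small-space computation can replace the shared random dither needed on asymmetric channels, both for reliability and for secrecy.
\item For ordinary channel coding, we obtain the range of~\cite{WD} with a polynomial-time construction. This answers the question of~\cite{GRY}, up to a polylogarithmic factor in the encoding and decoding time.
\end{itemize}
That factor is the price of our method: we use $N\plog N$ bit operations, whereas~\cite{CB,WD,GRY} count $O(N\log N)$ arithmetic operations.

Several ingredients are borrowed. Random channel-dependent kernels, their analysis by a potential function, and pruning come from~\cite{FHMV,GRY,WD,Wang}. Chaining comes from~\cite{SV,HU,MHSU,CB}. We use Gallager's mapping with a dither (see~\cite{MHU}), algebraic outer codes on polarized bits~\cite{BJE}, coset masking~\cite{OW}, and a reduction of weak leakage to erasures (see~\cite{DDF}). Guruswami and Smith~\cite{GS} used Nisan's generator, with its seed sent as control information, for a different coding problem.

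Section~\ref{model} presents the model and Section~\ref{design} the building blocks. Section~\ref{scheme} describes the scheme, Section~\ref{analysis} states and proves the main theorem, and Section~\ref{concl} discusses what remains open.

\section{Broadcast channel with confidential messages and limited randomness}\label{model}

\subsection{Notation}
Logarithms are binary, $h$ is the binary entropy function, $x^+\triangleq\max(x,0)$, and $\plog N$ stands for $(\log N)^{O(1)}$. The variational distance $\V$ is half the $L_1$ distance. Components of vectors are written as superscripts. The length $N$ is always large enough, and constants may depend on all fixed parameters but not on $N$. Running times refer to a random-access machine. The construction receives the fixed parameters to $O(\log N)$ bits. It is also told which transition probabilities vanish and which of the cases below applies.

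\subsection{Channel model and capacity region}
Alice is connected to Bob and Eve by a memoryless channel $p_{YZ|X}$ with finite alphabets.

\begin{defn}
A code of length $N$ has a deterministic encoder that maps a common message $O$, a private message $M$, a confidential message $S$ and uniform local randomness $R$, of $K_O,K_M,K_S,K_R$ bits, to $X^{1:N}$. Bob estimates $(O,M,S)$ from $Y^{1:N}$, and Eve estimates $O$ from $Z^{1:N}$. We set
\[
\mathbf P\triangleq\max_{o,m,s}\Pb[\text{Bob or Eve errs}\mid o,m,s],\qquad
\mathbf L\triangleq\max_{p_{OS}}I(S;Z^{1:N}|O).
\]
In $\mathbf L$, the pair $(M,R)$ is uniform and independent of $(O,S)$.
\end{defn}

\begin{rem}
For independent uniform messages, $\mathbf P$ and $\mathbf L$ bound the average error probability and the leakage $I(S;Z^{1:N})$ used in~\cite{CB,WO}. The private message is uniform in $\mathbf L$ because the region below counts it as randomness that protects $S$.
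\end{rem}

Let $\RB$ be the closure of the set of rate tuples achievable with vanishing average error probability and vanishing $I(S;Z^{1:N})$ for uniform messages.

\begin{thm}[\cite{WO}]\label{region}
A nonnegative tuple $(R_O,R_M,R_S,R_R)$ lies in $\RB$ if and only if there are finite random variables with $U-V-X-(Y,Z)$ such that
\begin{equation}\label{ineq}
R_O\le I_0,\quad R_O+R_M+R_S\le I_0+I_1,\quad R_S\le I_1-I_2,\quad R_M+R_R\ge I_2+I_3,\quad R_R\ge I_3,
\end{equation}
where $I_0\triangleq\min[I(U;Y),I(U;Z)]$, $I_1\triangleq I(V;Y|U)$, $I_2\triangleq I(V;Z|U)$ and $I_3\triangleq I(X;Z|V)$.
\end{thm}

Fix such a tuple and such a pair $(U,V)$. We assume that some message rate is positive, as there is otherwise nothing to send. Bob's channel is \emph{less noisy} than Eve's if $I(T;Y)\ge I(T;Z)$ whenever $T-X-(Y,Z)$; this includes the degraded case. Set
\begin{equation}\label{nu}
\nu\triangleq\begin{cases}2&\text{if $R_O=0$, or $I(U;Y)\ne I(U;Z)$, or Bob's channel is less noisy than Eve's,}\\3&\text{otherwise.}\end{cases}
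\end{equation}
Fix $\pi,\rho>0$ with $\pi+\nu\rho<1$, and then $\alpha>0$ with $\pi+\nu\rho+20\alpha<1$. Throughout,
\[
t\triangleq\lceil N^{\pi+\alpha}\rceil,\quad \delta\triangleq N^{-2},\quad q\triangleq\lceil\log N\rceil,\quad \Delta\triangleq N^{1-\rho-2\alpha},\quad N_0\triangleq\lceil N^{1-\rho-\alpha}\rceil,\quad \Gamma(n)\triangleq\sqrt{nt}\,N^{6\alpha}.
\]

\section{A tree approach to code design: from shared to pseudorandom dither}\label{design}

We first polarize each bit only until its error probability or its bias is polynomially small. Algebraic codes then bring the failure probability down to about $2^{-t}$. Their redundancy is small enough to be sent in a short header.

\subsection{Binary levels}
Each channel input is generated from $3q$ bits $B_1,\dots,B_{3q}$, called \emph{levels}. The first $q$ levels form the $U$-layer, the next $q$ the $V$-layer, and the last $q$ the $X$-layer. We read each layer as an integer and compare it with thresholds. This produces in turn $\widetilde U$, then $\widetilde V$ given $\widetilde U$, then $\widetilde X$ given $\widetilde V$. The thresholds are chosen so that, for uniform bits, $\widetilde U-\widetilde V-\widetilde X$ has a law within $O(1/N)$ of $p_{UVX}$.

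By the chain rule and continuity of entropy, the sums of $I(B_j;Y|B_1,\dots,B_{j-1})$ over the three layers are then
\begin{equation}\label{layers}
I(U;Y),\qquad I(V;Y|U),\qquad I(X;Y|V),
\end{equation}
up to $O(\log N/N)$. The same holds with $Z$ in place of $Y$.

\subsection{Polarization trees}
A \emph{source} $W=(A;\Omega)$ is a uniform bit $A$ with finite side information $\Omega$. With $p\triangleq\Pb[A=1|\Omega]$, let
\[
H(W)\triangleq\E h(p),\qquad \beta(W)\triangleq2\E\sqrt{p(1-p)},\qquad \tau(W)\triangleq\E|1-2p|,\qquad \Phi(W)\triangleq\min[\beta(W),\tau(W)]^\alpha .
\]
Pointwise inequalities in $p$ give $1-\tau\le H\le\beta$. The optimal guessing error $P_e=\E\min(p,1-p)$ satisfies $2P_e\le\beta\le2\sqrt{P_e}$.

A \emph{kernel} is an invertible $\ell\times\ell$ binary matrix $G$. Take $\ell$ independent copies of $W$ and set $E^{1:\ell}\triangleq GA^{1:\ell}$. The \emph{children} of $W$ are the sources $W^{(i)}\triangleq(E^i;E^{1:i-1},\Omega^{1:\ell})$, and $\sum_iH(W^{(i)})=\ell H(W)$. The next lemma is a version of the local estimates in~\cite{GRY,WD}.

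\begin{lem}\label{kernel}
There is an $\ell$, depending only on $\alpha$, such that every source $W$ and a uniformly random kernel $G$ satisfy
\[
\E_G\,\frac1\ell\sum_{i=1}^\ell\Phi(W^{(i)})\le\ell^{-1/2+3\alpha}\,\Phi(W).
\]
\end{lem}
\begin{proof} See Appendix~\ref{Akernel}. \end{proof}

Fix this $\ell$. To each level we attach an $\ell$-ary tree with a kernel $G_v$ at each node $v$. Let $B$ be a $3q\times n$ binary array, with one column per channel use. The root of tree $j$ holds row $j$ of $B$. A node $v$ holding a vector $A_v$ cuts it into consecutive groups of $\ell$ bits and multiplies each group by $G_v$. The $i$th outputs form the vector of its $i$th child. Thus, at depth $d$, the entry $A_v^r$ depends only on the $r$th run of $\ell^d$ consecutive columns, which we call its \emph{window}.

The \emph{past} of a node $v$ in tree $j$ consists of rows $1,\dots,j-1$ of $B$ and of the vectors held by the left siblings of $v$ and of its ancestors. Each bit of the past depends on a single window. When $B$ is uniform, the windows therefore give independent copies of a source $W_v^Y$. Its bit is $A_v^r$, and its side information is the part of the past and of Bob's output in that window. We define $W_v^Z$ in the same way. The sources at the children of $v$ are the children of these sources under $G_v$.

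Posteriors are obtained from likelihood pairs as $p=\Lambda(1)/(\Lambda(0)+\Lambda(1))$. At a root, $\Lambda(a)$ is the probability of the observed output given the earlier levels and $B_j=a$. At the $i$th child of $v$,
\begin{equation}\label{rec}
\Lambda(a)=\sum_{e}\prod_{r=1}^\ell\Lambda_v^r\big((G_v^{-1}e)^r\big),
\end{equation}
where $e\in\F_2^\ell$ ranges over the vectors such that $e^{1:i-1}$ agrees with the past and $e^i=a$.

\begin{lem}\label{tree}
In deterministic time $N^{O(1)}$ one can choose the kernels down to depth $\log_\ell N$ and mark some nodes as \emph{settled}, with the following properties.
\begin{enumerate}
\item For each receiver, a settled node is labeled either \emph{clear}, in which case its source has $\beta\le2\delta$, or \emph{opaque}, in which case its source has $\tau\le2\delta$. Unsettled nodes have no label.
\item In each tree, the fraction of unsettled nodes at depth $d$ is at most $6\ell^{-d/2}N^{5\alpha}$.
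\item Evaluating \eqref{rec} with $O(\log N)$-bit floating-point numbers yields $\widetilde p$ with $|\widetilde p-p|\le\delta/2$, for every side information of positive probability.
\end{enumerate}
\end{lem}
\begin{proof} See Appendix~\ref{Atree}. \end{proof}

Call $n\le N$ \emph{admissible} if $n=L\ell^d$ with integers $t\le L<\ell t$ and $d\ge0$. For every $x\in[t,N]$ there is an admissible number in $[(1-1/t)x,x]$. For a block of admissible length $n$, we cut every branch at its first settled node, or at depth $d$ if it meets none. The entries of the resulting leaves are called \emph{slots}, and they inherit the labels of their leaves.

The map $\Theta$ from $B$ to the leaf vectors is a linear bijection. We order the leaves by level and then from left to right. The past of a leaf is then in linear bijection with the vectors of the preceding leaves.

\begin{lem}\label{count}
A block of admissible length $n$ has $o(\Gamma(n)/(t\log N))$ leaves and at most $\Gamma(n)$ unsettled slots. For each layer and each receiver, the number of clear slots and the number of non-opaque slots are both within $\Gamma(n)$ of $nI$, where $I$ is the corresponding quantity in \eqref{layers} or its analogue for $Z$.
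\end{lem}
\begin{proof}
Every leaf other than a root has an unsettled parent. Since $n/(\ell t)<\ell^d\le n/t$, Lemma~\ref{tree} shows that one tree has at most
\[
1+\ell\sum_{d'<d}6\ell^{d'/2}N^{5\alpha}=O\big(\sqrt{n/t}\,N^{5\alpha}\big)
\]
leaves, and at most $6n\ell^{-d/2}N^{5\alpha}=O(\sqrt{nt}\,N^{5\alpha})$ unsettled slots. There are $O(\log N)$ trees. By the chain rule, the sum of $1-H$ over the slots of a layer is $nI+O(\log N)$. A clear slot contributes at least $1-2\delta$ to this sum, an opaque slot at most $2\delta$, and every slot a number in $[0,1]$.
\end{proof}

\subsection{Syndromes, masks, dither and headers}
Let $\omega$ be a primitive element of $\F\triangleq\F_{2^{q+3}}$, and let $t\le L\le N$.
\begin{itemize}
\item The \emph{syndrome} of $c\in\F_2^L$ is $(\sum_rc^r\omega^{rj})_{1\le j\le2t}$. A vector of weight at most $t$ is recovered from its syndrome by BCH decoding.
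\item A \emph{key} is a uniform polynomial $f$ over $\F$ of degree less than $t$. Its \emph{mask} is the vector whose $r$th entry is the first binary coordinate of $f(\omega^r)$. Any $t$ entries of a mask are independent and uniform.
\end{itemize}
Syndromes and keys have $O(t\log N)$ bits. All these operations, as well as Reed--Solomon decoding at length $L$, take time $L\plog N$~\cite{Jus,GG}.

\begin{lem}[Nisan~\cite{Nisan}]\label{prg}
For $2\le J\le2^t$ there is a generator that stretches a uniform string $\sigma$ of $O(t\log J)$ bits to $J$ bits, with the following property. For every automaton with at most $2^t$ states that reads its input once from left to right, the acceptance probabilities on this output and on uniform bits differ by at most $2^{-t}$.
\end{lem}

With Toeplitz hash functions, the generator is evaluated by $O(1+J/t)$ products of binary polynomials of degree $O(t)$. We take $J=3qN$. The \emph{dither} $D$ of a block of length $n$ consists of the first $3qn$ output bits, written column by column. To send an array $C=(C_v)$ of leaf vectors, Alice forms
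\begin{equation}\label{send}
B=\Theta^{-1}(C)+D,\qquad\text{so that}\qquad A_v=C_v+\Theta(D)_v,
\end{equation}
and maps each column of $B$ to a channel input. She draws $\sigma$ herself and sends it in a header.

\begin{lem}\label{header}
Let $t\le K\le N$.
\begin{enumerate}
\item If a receiver's channel has positive capacity, a deterministic encoder can send it $K$ bits with maximal error probability at most $2^{-t}$.
\item If $\RB$ contains a tuple with $R_S>0$, a stochastic encoder can send $K$ bits to Bob with maximal error probability at most $2^{-t}$, so that Eve's output laws for any two inputs are within distance $2^{-t}$.
\end{enumerate}
The length, the number of random bits and the running times are at most $K\plog N$.
\end{lem}
\begin{proof} See Appendix~\ref{Aheader}. \end{proof}

\section{Polar coding scheme}\label{scheme}

We reserve $N_0$ channel uses for the headers and divide the rest into blocks of admissible lengths $n_1\le\dots\le n_k$.

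If $\nu=2$, fix $\kappa\in(0,1/2]$ such that $3\kappa\log|\mathcal X|$ is at most each nonzero number among $|I(U;Y)-I(U;Z)|$ and $I_1-I_2$. While the number $x$ of remaining positions exceeds $\Delta$, cut off a block of the largest admissible length not exceeding $\kappa x$. Then number the blocks from the shortest to the longest. This gives $k=O(\log N)$ and
\begin{equation}\label{ratio}
\frac{n_i}{n_{i-1}}\le\frac1{(1-\kappa)(1-1/t)}\le1+3\kappa .
\end{equation}
If $\nu=3$, take as many blocks as fit, all of the largest admissible length not exceeding $\Delta$. Then $k\le2N/\Delta$.

In both cases $n_1\le\Delta$, and at most $\Delta$ positions are left over. Unused positions carry a fixed symbol. Moreover,
\begin{equation}\label{sum}
\sum_{i=1}^k\Gamma(n_i)\le\Delta .
\end{equation}
Indeed, the sum is $O(N^{(1+\pi+13\alpha)/2}\log N)$ if $\nu=2$ and $O(N^{(1+\pi+\rho+15\alpha)/2})$ if $\nu=3$. Each exponent is smaller than $1-\rho-2\alpha$ by the choice of $\alpha$.

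Both chains below follow one rule. Each block has \emph{forwarded} slots and \emph{carrier} slots. The contents of the forwarded slots of Block $i$ are copied, in order, into the carrier slots of Block $i-1$. The bits that do not fit, which for $i=1$ means all of them, form the \emph{overflow} and go into a header.

\subsection{Common message encoding}
If $R_O>0$, name the receivers $\mathsf P$ and $\mathsf Q$ so that $U$ has no more mutual information with the output of $\mathsf P$ than with that of $\mathsf Q$. In case of equality, $\mathsf P$ is Eve. If $R_O=0$, both names denote Bob.

The slots of the $U$-layer that are clear for $\mathsf P$ are the \emph{common slots}, and they hold message bits. Those among them that are not clear for $\mathsf Q$ are forwarded. The carriers are the slots that are clear for $\mathsf Q$ but not for $\mathsf P$. Every slot that remains empty is set to zero.

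\subsection{Confidential and private message encoding}
A slot of the $V$- or $X$-layer is \emph{exposed} if it is not opaque for Eve. If $R_S=0$, no secrecy is required, and we instead treat all leaves of these two layers as opaque for Eve.

The exposed slots of the $V$-layer hold bits of $M$, completed by local randomness if necessary. Those that are not clear for Bob are forwarded. The carriers are the slots that are clear for Bob and opaque for Eve. Carriers that receive no copy are the \emph{confidential slots}.

The message $O$ is written in common slots and $S$ in confidential slots. If $M$ does not fit in the exposed slots, its remaining bits $M'$ are written in unused common and confidential slots. Every slot that remains empty is set to zero. Finally, each leaf of the $V$-layer that is opaque for Eve has its own independent mask added to it.

\subsection{Channel prefixing}
The exposed slots of the $X$-layer hold local randomness. Each other leaf of this layer holds its own independent mask.

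This defines the array $C$ of every block, which is sent by \eqref{send}. All blocks use the same $\sigma$, and the arrays are independent of $\sigma$.

\subsection{Headers}
Bob's header contains $\sigma$, the syndromes of $C_v$ for his clear leaves in the $U$- and $V$-layers, and the keys and overflow of the $V$-layer. It is sent by the second code of Lemma~\ref{header} if $R_S>0$, and by the first otherwise.

If $R_O>0$, Eve receives a header through the first code. It contains $\sigma$ and the syndromes of $C_v$ for her clear leaves in the $U$-layer. The overflow of the $U$-layer is appended to the header of $\mathsf Q$. The required capacities are positive by \eqref{ineq}.

\subsection{Decoding}
Each receiver decodes its header and computes the dither. Within a block, it processes the leaves in order by successive cancellation. At a clear leaf, it guesses every entry of $A_v$ by comparing $\widetilde p$ with $1/2$. It then corrects up to $t$ wrong guesses using the syndrome of $A_v$, which it knows by \eqref{send} and linearity. At any other leaf it already knows $C_v$, provided the blocks are taken in the following order.

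\noindent\textbf{Common message.} Receiver $\mathsf P$ goes from Block $k$ to Block $1$. Each of its non-clear slots in the $U$-layer holds zero or a copy of a bit from a block it has decoded. Receiver $\mathsf Q$ goes from Block $1$ to Block $k$. Each of its non-clear slots holds zero or is forwarded, and forwarded bits are read from the previous block or from the header.

\noindent\textbf{Confidential and private messages.} Once Bob has the $U$-layer of all blocks, he decodes the $V$-layer from Block $1$ to Block $k$, removing the masks as he goes. Each of his non-clear leaves is either a known mask or is forwarded. He does not decode the $X$-layer.

\section{Analysis of the polar coding scheme}\label{analysis}

\begin{thm}\label{main}
Consider any discrete memoryless broadcast channel, any $(R_O,R_M,R_S,R_R)\in\RB$, and any $(U,V)$ satisfying \eqref{ineq}. Let $\nu$ be given by \eqref{nu}, and let $\pi,\rho>0$ satisfy $\pi+\nu\rho<1$. For every large enough $N$, a deterministic algorithm constructs in time $N^{O(1)}$ a code of length $N$ such that
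\[
\left|\frac{K_O}N-R_O\right|,\ \left|\frac{K_M}N-R_M\right|,\ \left|\frac{K_S}N-R_S\right|\le N^{-\rho},\qquad \frac{K_R}N\le R_R+N^{-\rho},\qquad \mathbf P,\ \mathbf L\le2^{-N^\pi}.
\]
Encoding and decoding take time $N\plog N$. The users share only the description of the code.
\end{thm}

In particular, $\nu=2$ holds for every wiretap channel without a common message, and on the whole region of every degraded channel.

We first study a single block under the pseudorandom dither. We then bound the rates, the error probability, the leakage and the running time, in that order.

\subsection{Statistics of a single block}
The following lemma converts weak observations into erasures.

\begin{lem}\label{erase}
Let $Q_1,\dots,Q_L$ be independent binary-input channels, and let $\tau_r\triangleq\V(Q_r(\cdot|0),Q_r(\cdot|1))$. Let $\mathcal J$ contain each $r$ independently with probability $\tau_r$. If two input distributions agree on every set of at most $t$ coordinates, their output distributions are within distance $\Pb[|\mathcal J|>t]$.
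\end{lem}
\begin{proof}
The measure $\min[Q_r(\cdot|0),Q_r(\cdot|1)]$ has mass $1-\tau_r$. So $Q_r$ can be realized by a channel that ignores its input unless $r\in\mathcal J$, with $\mathcal J$ independent of the input. Given $\mathcal J$ with $|\mathcal J|\le t$, the two output distributions coincide.
\end{proof}

\begin{lem}\label{block}
Consider one block of length $n$, sent by \eqref{send} with $C$ independent of $\sigma$.
\begin{enumerate}
\item Fix $C$, and let $v$ be a clear leaf for a receiver. Given the true past, that receiver makes more than $t$ wrong guesses at $v$ with probability at most $2^{1-t}$.
\item Let the $U$-layer of $C$ be fixed. In the other two layers, let the leaves be independent, each leaf labeled opaque for Eve being a fixed vector plus a mask, and each other leaf being uniform. Let $C^\circ$ have the same $U$-layer and uniform $V$- and $X$-layers. Then the laws of $(\sigma,Z^{1:n})$ under $C$ and $C^\circ$ are within distance $3qn\,2^{1-t}$.
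\end{enumerate}
\end{lem}
\begin{proof}
Both parts use the same automaton. Represent the channel noise by independent random maps $\mathcal X\to\mathcal Y\times\mathcal Z$, one per position. For fixed $C$, fixed noise and a leaf $v$, the automaton reads $D$ column by column and computes the current column of $B$ and the channel output. For $v$ and each of its ancestors, it stores at most $\ell$ pending triples, each made of a true bit and its floating-point likelihood pair. When a group of $\ell$ triples is complete, it applies the kernel and \eqref{rec}, and passes one triple to the next node on the path to $v$.

In this way it obtains $(A_v^r,\widetilde p^{\,r})$ at the end of the $r$th window. Including the position and a counter, it stores $O(\log^2N)\le t$ bits. Lemma~\ref{prg} thus applies to it, and by averaging also to mixtures of such automata. If $D$ is truly uniform, then $B$ is uniform for every $C$, so the windows give independent copies of the source at $v$.

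\emph{Part 1.} Let the automaton count wrong guesses. For uniform $D$, these are independent events, each of probability at most $\beta/2+\delta\le2\delta$. More than $t$ of them occur with probability at most $(2\delta n)^{t+1}\le2^{-t}$. The generator adds at most $2^{-t}$.

\emph{Part 2.} We replace the leaves of the $V$- and $X$-layers by uniform vectors one at a time, starting from the last. There are at most $3qn$ steps, and a step changes nothing unless its leaf $v$ is opaque for Eve.

Consider such a step, and condition on $\sigma$ and on the leaves of $C$ before $v$. This fixes the past of $v$. All later leaves are uniform, so given $A_v$, the array $B$ is uniform among the arrays with this past and this $A_v$. Each of these constraints involves a single window. Hence Eve's output in the $r$th window is the output of a channel $Q_r$ with input $A_v^r$, and these channels are independent.

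Any $t$ entries of $A_v$ are independent and uniform, both before and after the step. By Lemma~\ref{erase}, the step therefore changes the law of $(\sigma,Z^{1:n})$ by at most $\Pb[|\mathcal J|>t]$, averaged over the conditioning.

To bound this probability, consider the experiment after the step, in which $A_v$ is uniform. If $p^r$ is the posterior of $A_v^r$, then $\tau_r$ is the conditional expectation of $|1-2p^r|$. At the end of window $r$, toss a coin that shows heads with probability $\min(1,|1-2\widetilde p^{\,r}|+\delta)$. This probability is at least $|1-2p^r|$. Under the conditioning, the coins are independent and the $r$th shows heads with probability at least $\tau_r$. So $\Pb[|\mathcal J|>t]$ is at most the probability of more than $t$ heads.

The number of heads is computed by a mixture of our automata, since $C$, the noise and the uniform variables used for the tosses are all independent of $D$. For uniform $D$, the coins are independent and each shows heads with probability at most $\tau(W_v^Z)+2\delta\le4\delta$. The probability of more than $t$ heads is then at most $(4\delta n)^{t+1}\le2^{-t}$. The generator adds at most $2^{-t}$.
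\end{proof}

\subsection{Transmission rates}
\noindent\textbf{Overflow.} Consider either chain. Let $u_i$ and $w_i$ be the numbers of forwarded and carrier slots in Block $i$, and write $\Gamma_i\triangleq\Gamma(n_i)$.

There are no forwarded slots in the $V$-layer if $R_S=0$, and none in the $U$-layer if $R_O=0$. There are also none in the $U$-layer if Bob's channel is less noisy. Indeed, this ordering passes to memoryless extensions~\cite{KM}. Applying it for each value of the past gives $H(W_v^Y)\le H(W_v^Z)$. A leaf that is clear for Eve thus cannot be opaque for Bob, and is therefore clear for him.

In the remaining cases, let $g\triangleq|I(U;Y)-I(U;Z)|$ for the $U$-layer and $g\triangleq I_1-I_2$ for the $V$-layer. The difference $w_i-u_i$ is the number of slots clear for $\mathsf Q$ minus the number clear for $\mathsf P$ in the first case. It is the number clear for Bob minus the number exposed in the second. Lemma~\ref{count} gives
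\begin{equation}\label{uw}
w_i-u_i\ge gn_i-2\Gamma_i,\qquad u_i\le n_i\log|\mathcal X|+\Gamma_i .
\end{equation}
The trees of Block $i$ differ from those of Block $i-1$ only below unsettled leaves, so
\[
u_i/n_i\le(u_{i-1}+\Gamma_{i-1})/n_{i-1}.
\]
If $\nu=2$, then $g>0$, so $g\ge3\kappa\log|\mathcal X|$. By \eqref{ratio} and \eqref{uw},
\[
u_i\le(1+3\kappa)(u_{i-1}+\Gamma_{i-1})\le u_{i-1}+gn_{i-1}+O(\Gamma_{i-1})\le w_{i-1}+O(\Gamma_{i-1}).
\]
If $\nu=3$, then $u_i=u_{i-1}\le w_{i-1}+2\Gamma_{i-1}$. In both cases \eqref{sum} shows that the total overflow is at most $u_1+O(\Delta)=O(\Delta)$.

\noindent\textbf{Headers.} By Lemma~\ref{count} and \eqref{sum}, all syndromes and keys together have $O(\Delta)$ bits, and so does $\sigma$. The headers therefore take $\Delta\plog N$ channel uses, which is less than $N_0$. The keys, $\sigma$ and the header code use $O(N_0)$ random bits.

\noindent\textbf{Message rates.} The blocks cover $N-O(N_0)$ positions. Suppose first that $R_S>0$. By Lemma~\ref{count}, \eqref{sum} and \eqref{uw}, there are
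\begin{itemize}
\item at least $NI_0-O(N_0)$ common slots;
\item at least $\sum_i(w_i-u_i)\ge N(I_1-I_2)-O(N_0)$ confidential slots;
\item $NI_2+O(N_0)$ exposed slots in the $V$-layer, and $NI_3+O(N_0)$ in the $X$-layer.
\end{itemize}
If $R_S=0$, the same counts hold with $I_2$ and $I_3$ replaced by zero.

Take $K_O=0$ if $R_O=0$, and otherwise an integer within $1$ of $NR_O-N^{1-\rho}/2$. Choose $K_M$ and $K_S$ in the same way. Since $N_0=o(N^{1-\rho})$, the first and third inequalities in \eqref{ineq} show that $O$ and $S$ fit in their slots. The second shows that the exposed slots of the $V$-layer and the unused common and confidential slots have room for $M$.

\noindent\textbf{Randomization rate.} By the last two inequalities in \eqref{ineq},
\[
K_R\le NI_3+(NI_2-K_M)^++O(N_0)\le N\max(I_3,\,I_2+I_3-R_M)+\tfrac12N^{1-\rho}+O(N_0)\le NR_R+N^{1-\rho}.
\]

\subsection{Maximal probability of error}
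Fix the messages and all local randomness that enters the arrays $C$. Suppose that a receiver decodes its header correctly and still errs. At the first leaf it gets wrong, it has the true past. That leaf must be clear, and more than $t$ guesses must be wrong there. There are at most $3qN$ leaves in all. Lemmas~\ref{header} and~\ref{block} and a union bound over the two receivers give
\[
\mathbf P\le2\left(2^{-t}+3qN\,2^{1-t}\right)\le2^{-N^\pi}.
\]

\subsection{Information leakage}
If $R_S=0$, then $K_S=0$ and $\mathbf L=0$. Assume $R_S>0$, and fix $o$, $s$ and the value $m'$ of $M'$. The $U$-layers of all arrays are now fixed, and depend only on $(o,m')$. The exposed slots hold independent uniform bits. We modify the transmission in $k+1$ steps and follow the joint law of $\sigma$ and Eve's entire output.

First, replace the contents of Bob's header by zeros. Conditioning on everything outside the header code, Lemma~\ref{header} shows that the law changes by at most $2^{-t}$.

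Next, for $i=1,\dots,k$ in this order, replace the array $C$ of Block $i$ by $C^\circ$, with fresh uniform bits. Before step $i$, the exposed bits and the keys of Block $i$ affect no other part of the transmission. Indeed, they were used elsewhere only in Bob's header and in Block $i-1$, and both have already been replaced.

Condition on the exposed bits and keys of the later blocks. This fixes the unmasked contents of the opaque leaves of Block $i$, so Lemma~\ref{block}, Part 2, applies. The rest of Eve's output, including her header, is generated from $\sigma$, the fixed values and independent randomness. Step $i$ therefore changes the law by at most $3qn_i2^{1-t}$.

The final law depends only on $(o,m')$. Averaging over $m'$, we obtain a distribution $Q_o$ such that
\[
\V(p_{Z^{1:N}|o,s},Q_o)\le\xi\triangleq7qN2^{-t}\qquad\text{for all }o,s.
\]
For any $p_{OS}$, the mixture $p_{Z^{1:N}|o}$ is also within $\xi$ of $Q_o$, and hence within $2\xi$ of each $p_{Z^{1:N}|o,s}$. Continuity of entropy gives
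\[
I(S;Z^{1:N}|O)\le2\xi N\log|\mathcal Z|+h(2\xi)\le2^{-N^\pi}.
\]

\subsection{Complexity and optimality}
The construction runs the algorithm of Lemma~\ref{tree}, finds $\omega$ by exhaustive search, and lists the slots. It takes polynomial time.

For a block of length $n$, the maps $\Theta^{\pm1}$ and successive cancellation take $O(qn\log n)$ operations on numbers of $O(\log N)$ bits. A root likelihood is computed from the thresholds in time $\plog N$. Every leaf has at least $t$ slots, so syndromes, masks and corrections cost $\plog N$ per slot. The dither and the headers cost $N\plog N$. This completes the proof of Theorem~\ref{main}.

As in~\cite{WD}, the condition $\pi+2\rho<1$ is best possible in general, apart from its boundary.

\begin{prop}
Suppose that Bob's channel has capacity $C_B$ and positive dispersion, and that $R_O+R_M+R_S=C_B$. If $\pi+2\rho>1$, no codes satisfy the rate and error bounds of Theorem~\ref{main} for all large $N$, whatever their complexity.
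\end{prop}
\begin{proof}
By decreasing $\rho$ if necessary, we may assume $\rho<1/2$. Fixing the best value of $R$ gives a deterministic code for Bob of rate at least $C_B-3N^{-\rho}$ and average error probability at most $2^{-N^\pi}$. The moderate deviations converse~\cite{AW,PV} states that, for positive dispersion, $\epsilon_N\to0$ and $\epsilon_N\sqrt N\to\infty$, every code of rate at least $C_B-\epsilon_N$ has error probability at least $2^{-O(N\epsilon_N^2)}$. Hence $\pi\le1-2\rho$.
\end{proof}

For example, take two binary symmetric channels with capacities $1>C_B>C_E>0$. The proposition applies to the tuple $(0,C_E,C_B-C_E,0)$, which attains the secrecy capacity.

\section{Conclusion}\label{concl}

The whole region $\RB$ is achievable by explicit quasi-linear-time codes with semantic secrecy and no shared seed. Outside the tie case $\nu=3$, the codes attain the range $\pi+2\rho<1$, which is optimal in general. The kernel size is a very large constant, so the result is of theoretical interest.

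The statement one would like is Theorem~\ref{main} with $\nu=2$ in all cases. We have neither proved nor disproved it. When $I(U;Y)=I(U;Z)$, neither receiver has spare carrier slots, and our blocks cannot grow. This case contains the problem of building one efficient code with optimal scaling for two incomparable symmetric channels of equal capacity, even when there is no secrecy constraint.

\appendices
\section{Proof of Lemma~\ref{kernel}}\label{Akernel}

Write $\beta,\tau,H$ for the parameters of $W$, and $\beta_i,\tau_i$ for those of $W^{(i)}$. Let $P$ be the law of $(A^{1:\ell},\Omega^{1:\ell})$.

\noindent\textbf{Case 1: $\min(\beta,\tau)\le1/\ell$.} Let $\mathcal K_i\triangleq\{z:(Gz)^{1:i-1}=0,\ (Gz)^i=1\}$. Subadditivity of the square root gives
\[
\beta_i\le\sum_{z\in\mathcal K_i}\sum_{a,y}\sqrt{P(a,y)P(a+z,y)}=\sum_{z\in\mathcal K_i}\beta^{\wt(z)},
\]
where $\wt$ is the Hamming weight. Let $\mathcal K_i'$ be the $i$th row of $G$ plus the span of the earlier rows. Expanding the indicator of $E^{1:i-1}=e$ in characters and summing over $e$ gives
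\[
\tau_i=\E\sum_{e\in\F_2^{i-1}}\Big|\E\big[\mathbf 1\{E^{1:i-1}=e\}(-1)^{E^i}\,\big|\,\Omega^{1:\ell}\big]\Big|
\le\sum_{z\in\mathcal K'_i}\E\Big|\E\big[(-1)^{z\cdot A^{1:\ell}}\big|\,\Omega^{1:\ell}\big]\Big|=\sum_{z\in\mathcal K_i'}\tau^{\wt(z)}.
\]
The sets $\mathcal K_i$ and $\mathcal K_i'$ are images of fixed sets of $2^{\ell-i}$ and $2^{i-1}$ nonzero vectors under $G^{-1}$ and $G^{\mathsf T}$. Each image vector is uniform on $\F_2^\ell\setminus\{0\}$. Also, $(1+x)^\ell-1\le2\ell x$ for $0\le x\le1/\ell$. Hence
\[
\E_G\beta_i\le2^{2-i}\ell\beta\quad\text{if }\beta\le1/\ell,\qquad \E_G\tau_i\le2^{1+i-\ell}\ell\tau\quad\text{if }\tau\le1/\ell.
\]
Use the bound for the smaller of $\beta$ and $\tau$. Jensen's inequality and a geometric sum give
\[
\E_G\frac1\ell\sum_i\Phi(W^{(i)})\le\frac{4^\alpha\ell^{\alpha-1}}{2^\alpha-1}\,\Phi(W),
\]
which suffices for large $\ell$.

\noindent\textbf{Case 2: $\min(\beta,\tau)>1/\ell$.} Here $\Phi(W)>\ell^{-\alpha}$. The variable $\imath\triangleq-\log P(A^{1:\ell}|\Omega^{1:\ell})$ is a sum of $\ell$ independent nonnegative terms of mean $H$. Each term $x$ satisfies $\E2^x\le2$. Set $w\triangleq\ell^{1/2+\alpha}$. Bernstein's inequality gives
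\[
\Pb[|\imath-\ell H|>w]\le\zeta\triangleq2\exp(-c\ell^{2\alpha})
\]
for an absolute constant $c>0$. Moreover, $\Pb_G[(Gz)^{1:i}=0]\le2^{-i}$ for every $z\ne0$.

Suppose that $i-1\ge\ell H+2w$. Given $\Omega^{1:\ell}$, at most $2^{\ell H+w}$ vectors have posterior probability at least $2^{-\ell H-w}$. Searching among them for one that matches $E^{1:i-1}$ recovers $A^{1:\ell}$, with average error probability at most $\zeta+2^{-w}$. Thus $\E_G\beta_i\le2\sqrt{\zeta+2^{-w}}$.

Suppose that $i\le\ell H-2w$. Remove from $P$ the part where $\imath<\ell H-w$, which has mass at most $\zeta$. By the leftover hash lemma~\cite{HILL}, hashing what remains to $i$ bits gives an expected $L_1$ distance of at most $\sqrt{2^{i-(\ell H-w)}}\le2^{-w/2}$ from uniform, given $\Omega^{1:\ell}$. The removed part adds at most $2\zeta$. This $L_1$ distance bounds $\tau_i$, so $\E_G\tau_i\le2\zeta+2^{-w/2}$.

In both ranges $\E_G\Phi(W^{(i)})=o(1/\ell)$, uniformly in $W$. At most $4w+2$ indices remain, and $\Phi\le1$. For large $\ell$, the average is therefore at most $5\ell^{-1/2+\alpha}\le\ell^{-1/2+3\alpha}\Phi(W)$.

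\section{Proof of Lemma~\ref{tree}}\label{Atree}

\noindent\textbf{Precision.} Use floating-point arithmetic with relative precision $\eta=N^{-c}$, where $c$ is a large constant, and represent zero exactly. Nonzero root likelihoods are at least $N^{-O(1)}$. All nonzero likelihoods then lie between $N^{-O(N)}$ and $2^N$, so their exponents need only $O(\log N)$ bits.

Recursion \eqref{rec} involves only sums and products of nonnegative numbers. The largest error $\epsilon_d$ in the logarithm of a nonzero likelihood at depth $d$ thus satisfies $\epsilon_0=O(\eta)$ and $\epsilon_{d+1}\le\ell\epsilon_d+O(\eta)$. Hence $|\widetilde p-p|=O(N\eta)$, which proves Part 3. If both likelihoods vanish, we set $\widetilde p=1/2$.

\noindent\textbf{Estimating the parameters.} The triple formed by a bit and its floating-point likelihood pair takes $N^{O(1)}$ values. For uniform $B$, the triple at a child is a function of $\ell$ independent triples at its parent. Its law is thus computed from the parent's law by enumerating $N^{O(\ell)}$ tuples.

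We start from a dyadic approximation of the law at the root, within distance $\eta$, and compute exactly with rational numbers of $O(N\log N)$ bits. Every law obtained is within $N\eta$ of the true one. Averaging $2\sqrt{\widetilde p(1-\widetilde p)}$ and $|1-2\widetilde p|$ then gives $\beta$ and $\tau$ within $O(\sqrt{N\eta})$. Since $|x^\alpha-y^\alpha|\le|x-y|^\alpha$, a large enough $c$ gives $\beta$ and $\tau$ within $\delta/2$, and $\Phi$ within $1/(4N)$.

\noindent\textbf{Choosing the kernels.} Let $\Psi_v\triangleq\Phi(W_v^Y)+\Phi(W_v^Z)$ and $\lambda\triangleq\ell^{-1/2+3\alpha}<1$. At each node, try all kernels and keep one that minimizes the estimated average of $\Psi$ over the children. By Lemma~\ref{kernel}, applied to both sources with the same random kernel, the true average is at most $\lambda\Psi_v+1/N$. The average of $\Psi$ at depth $d$ is therefore at most
\[
2\lambda^d+d/N\le3\ell^{-d/2}N^{3\alpha}.
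\]

\noindent\textbf{Labels.} A node is settled if, for each receiver, the estimate of $\beta$ or of $\tau$ is at most $\delta$. It is labeled clear or opaque accordingly. The two cases exclude each other because $\beta+\tau\ge1$, and Part 1 follows. An unsettled node has $\Psi_v\ge(\delta/2)^\alpha$, so Markov's inequality gives Part 2. There are $O(qN)$ nodes, and the whole computation takes polynomial time.

\section{Proof of Lemma~\ref{header}}\label{Aheader}

\noindent\textbf{Sending one bit.} We first build a code for one bit, of length $\plog N$, with maximal error probability at most $N^{-3}$. In Part 1, it suffices to repeat $O(\log N)$ times one of two input symbols that have different output laws.

In Part 2, we also require Eve's two output laws to be within distance $N^{-3}$. By the definition of $\RB$, there are codes with a positive confidential rate and with vanishing average error probability and leakage. Treat their other messages as local randomness. By Pinsker's and Markov's inequalities, some such code has two confidential messages whose error probabilities, and the distance between whose output laws at Eve, are all less than $1/300$. We may approximate its randomness by a fixed number of uniform bits. Exhaustive search finds such a code in time independent of $N$.

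We amplify this code as in~\cite{SVad}. Suppose that the error probability and the distance are at most $\epsilon\le1/300$. Split the bit into three uniformly random shares whose sum is the bit, and send each share. The error probability is at most $3\epsilon$. If $P_0,P_1$ are Eve's laws for one share, the difference between her new laws is $\frac14(P_0-P_1)^{\otimes3}$, so their distance is at most $\epsilon^3$.

Now repeat this five times independently and decode by majority. The error probability is at most $10(3\epsilon)^3\le\epsilon^2$, and the distance is at most $5\epsilon^3\le\epsilon^2$. Each such round multiplies the length by $15$, and $O(\log\log N)$ rounds reach $N^{-3}$.

\noindent\textbf{Sending $K$ bits.} We use Reed--Solomon secret sharing~\cite{MS}. Write the $K$ bits as $K'\le K$ elements of $\F$. Use them as the coefficients of degrees $t,\dots,t+K'-1$ of a polynomial. Its $t$ lowest coefficients are zero in Part 1 and uniform in Part 2. Evaluate the polynomial at $K'+3t\le4N$ distinct points, and send every bit of the result with the code above. Fewer than $N^2$ bits are sent.

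The Reed--Solomon code corrects $t$ errors, and more than $t$ bits are wrong with probability at most $(N^2N^{-3})^{t+1}\le2^{-t}$. In Part 2, any $t$ evaluations are independent and uniform, whatever the input. Lemma~\ref{erase} then bounds the distance between Eve's output laws by $(N^2N^{-3})^{t+1}\le2^{-t}$.

\end{document}
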